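\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\title{A short proof of transversality\\ for the $S^1$-invariant symplectic action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^N}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
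\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hnd}{\mathcal{H}_{\mathrm{nd}}}
\newcommand{\hW}{\widehat W}
\newcommand{\p}{\partial}
\newcommand{\gr}{\vec\nabla}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\maketitle

\begin{abstract}
Bourgeois and Oancea proved that the gradient lines of the $S^1$-invariant parametrized action functional are cut out transversally for generic data in a special class. We give a short proof of their theorem. It perturbs only the Hamiltonian, and it applies to every invariant almost complex structure and metric. The main point is that, generically, the projection of a nonconstant gradient line to $\CP$ passes through some point exactly once. No Aronszajn-type theorem and no similarity principle are needed.
\end{abstract}

\tableofcontents

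\section{Introduction}

\noindent{\sc Motivation.}
Viterbo~\cite{V} defined $S^1$-equivariant Floer homology by counting gradient lines of an invariant action functional on the product of the free loop space with a sphere $S^{2N+1}$. The Fredholm and transversality theorem behind this count is the main result, Theorem~A, of Bourgeois and Oancea~\cite{BO}. Its proof is long, because the gradient equation is non-local and because the symmetry restricts the available perturbations. We give a short proof of a stronger statement.

\medskip
\noindent{\sc The equation.}
Let $S^1=\R/\mathbb Z$ and $\Lambda=S^{2N+1}$ with $N\ge1$. We write $\pi:\Lambda\to\CP$ for the Hopf map and $X$ for the generator of the Hopf action. Let $(\hW,\omega)$ be a closed symplectic manifold, or the completion of a compact symplectic manifold $W$ with contact type boundary. The data are a Hamiltonian $H(\theta,x,\lambda)$ on $S^1\times\hW\times\Lambda$, a family $J^\theta_\lambda$ of compatible almost complex structures, and a metric $g$ on $\Lambda$. With the convention $\omega(X_H,\cdot)=d_xH$, the equations for $u:\R\times S^1\to\hW$ and $\lambda:\R\to\Lambda$ are
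\begin{align}
\p_su+J^\theta_{\lambda(s)}\big(\p_\theta u-X^\theta_{H_{\lambda(s)}}(u)\big)&=0,\label{eq:1}\\
\dot\lambda(s)-\int_{S^1}\gr_\lambda H(\theta,u(s,\theta),\lambda(s))\,d\theta&=0.\label{eq:2}
\end{align}
Let $\cC$ be the product of $\Lambda$ with any union of components of $C^\infty(S^1,\hW)$. We view $U=(u,\lambda)$ as a path in $\cC$ and write the system as $\p_sU+\cG(U)=0$. Then $\cG$ is the gradient, for the $L^2$-metric $\langle\cdot,\cdot\rangle$ given by $(J,g)$, of the possibly multivalued action
\[
\cA(\gamma,\lambda)=-\int\overline\gamma^*\omega-\int_{S^1}H(\theta,\gamma(\theta),\lambda)\,d\theta ,
\]
where $\overline\gamma$ is a homotopy from a reference loop to $\gamma$. Let $\cP(H)$ be the set of critical points. A \emph{trajectory} is a solution for which $U(s)$ converges in $\cC$ to critical points $p_\pm$ as $s\to\pm\infty$. We denote by $D_U$ the linearization of the system at $U$, and by $D_p$ the linearization of $\cG$ at $p\in\cP(H)$.

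\medskip
\noindent{\sc $S^1$-invariance.}
We always assume that $g$ is invariant, and that $H$ and $J$ are unchanged under $(\theta,\lambda)\mapsto(\theta+\tau,\tau\cdot\lambda)$. The system is then invariant under the free action $\tau\cdot(\gamma,\lambda)=(\gamma(\cdot-\tau),\tau\cdot\lambda)$ on $\cC$, whose generator is $\cX=(-\dot\gamma,X)$. A critical point $p$ is \emph{nondegenerate} if $\ker D_p=\R\cX(p)$, and $H$ is nondegenerate if all its critical points are. A trajectory is \emph{regular} if $D_U$ is onto. A triple $(H,J,g)$ is regular if $H$ is nondegenerate and all trajectories are regular.

\medskip
\noindent{\sc Non-compact setup.}
If $\hW$ is a completion, write $\omega=d(e^t\alpha)$ on its end and fix any $t_0\ge0$. As in~\cite{BO}, we require $H<0$ on $W$, and impose the following for $t\ge t_0$. First, $H=\beta e^t+\beta'(\lambda)$, where $\beta>0$ is not the period of a closed Reeb orbit. Second, $J$ is invariant under translation in $t$, preserves $\ker\alpha$, and sends $\p_t$ to the Reeb field. We set $W_0=\{t<t_0\}$, and $W_0=\hW$ in the closed case. Let $\cH$ and $\cJ$ be the spaces of all such invariant Hamiltonians $H$ and pairs $(J,g)$, with the $C^\infty$-topology.

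\medskip
\noindent{\bf Theorem~A.} {\it
\begin{enumerate}
\item[(a)] The set $\Hnd$ of nondegenerate Hamiltonians is open and dense in $\cH$. For $H\in\Hnd$, any $(J,g)\in\cJ$ and any trajectory $U$, the operator $D_U$ is Fredholm between the weighted Sobolev spaces of \S\ref{sec:Fredholm}.
\item[(b)] For every $(J,g)\in\cJ$, the Hamiltonians $H$ for which $(H,J,g)$ is regular form a dense $G_\delta$ in $\cH$. The regular triples form a dense $G_\delta$ in $\cH\times\cJ$.
\item[(c)] Suppose that $\omega$ vanishes on $\pi_2(\hW)$ and that $\cA$ is single-valued, which is then automatic for contractible loops. Then the set of regular triples is open.
\end{enumerate}}

Parts (a) and (b) give Theorem~A of~\cite{BO}, with the class of all nondegenerate triples in place of the special class used there. In \S\ref{sec:adapted} we also recover density within that special class~\cite[Theorem~7.4]{BO}.

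\medskip
\noindent{\sc The method.}
The proof in~\cite{BO} looks for injective points of a map from the cylinder to $\hW\times\Lambda$. It uses a new Carleman estimate, the similarity principle, a bracket condition on $J$, and a case analysis according to the rank of $du$ and the type of the asymptotes. We look only at the curve
\[
z=\pi\circ\lambda:\R\to\CP .
\]
If $z$ is immersed at some time and never returns to the same point, a whole loop of the trajectory can be perturbed freely, and regularity follows in a few lines. Otherwise $z$ is constant or retraces an arc. We do not analyse such trajectories. We show that for generic $H$ there are none besides the constant ones.

Indeed, a variant of the Sard--Smale theorem says that, for generic $H$, such a coincidence would persist to first order under \emph{every} perturbation. But the two passages through a retraced arc carry different loops. A rapidly oscillating perturbation can therefore push one passage off the arc while leaving the other alone, and the rest of the system responds only through a compact operator.

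\medskip
\noindent{\sc Earlier work.}
We know of no proof of Theorem~A other than that of~\cite{BO}. The injective point method goes back to Floer, Hofer and Salamon~\cite{FHS}, and was adapted to the Rabinowitz functional in~\cite{AM}. Other approaches change the equation, either by decoupling~\eqref{eq:2} as in~\cite{Se,BO2}, or by allowing non-local perturbations as in~\cite{FS}.

Several of our tools are borrowed. The passage to $\hW\times\Lambda$ and the weighted spaces come from~\cite{BO}. Lemma~\ref{lem:tangent}, and the use of the theorems of Sard and Baire to find a retraced arc, follow~\cite{FHS}. Lemma~\ref{lem:Sard} is in the spirit of the transversality theorems of Quinn~\cite{Q} and Henry~\cite{He}, and Henry also uses rapid oscillations to exclude degeneracies of infinite codimension. Xu~\cite{X} excludes bad trajectories by a preliminary choice of Hamiltonian in gauged Floer theory. Unique continuation is due to Agmon and Nirenberg~\cite{AN}, and is familiar in gauge theory~\cite[Appendix~C]{SW}. The Green's function and the convexity argument of \S\ref{sec:Fredholm} are standard~\cite{S}, as are Floer's perturbation spaces and Taubes' exhaustion argument~\cite{MS}. What we believe to be new is Proposition~\ref{prop:simple} and the reduction of Theorem~A to it.

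\medskip
\noindent{\sc Structure of the paper.}
Part (a) is proved in \S\ref{sec:Fredholm}, unique continuation in \S\ref{sec:unique}, and parts (b) and (c) in \S\ref{sec:transv}. The special class of~\cite{BO} is treated in \S\ref{sec:adapted}. No result of~\cite{BO} is used.

\section{Fredholm theory in the \boldmath$S^1$-invariant case}\label{sec:Fredholm}

\noindent{\bf Notation.}
Let $M=\hW\times\Lambda$. For $p=(\gamma,\lambda)\in\cC$ and $\xi=(\eta,\ell)\in T_p\cC$ put
\[
\widetilde p(\theta)=(\gamma(\theta),(-\theta)\cdot\lambda),\qquad
\widetilde\xi(\theta)=(\eta(\theta),(-\theta)_*\ell).
\]
The image $\Gamma_p$ of $\widetilde p$ is an embedded circle in $M$, a graph over a Hopf circle, with tangent vector $-\widetilde\cX$. We have $\Gamma_p=\Gamma_{p'}$ if and only if $p$ and $p'$ lie on the same $S^1$-orbit. The circles of distinct critical orbits are disjoint, by uniqueness for the equation $\dot\gamma=X_{H_\lambda}(\gamma)$.

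We identify a function $h$ on $M$ with the invariant Hamiltonian $h(x,(-\theta)\cdot\lambda)$, and set $F_h(p)=\int_{S^1}h(\widetilde p)\,d\theta$. Replacing $H$ by $H+h$ replaces $\cG$ by $\cG-\gr F_h$, and
\begin{equation}\label{eq:dF}
\langle\gr F_h,\xi\rangle=\int_{S^1}dh(\widetilde\xi)\,d\theta .
\end{equation}
Invariance of the action gives $\langle\cG,\cX\rangle=0$.

Let $O\subset W_0\times\Lambda$ be open. Choose $h_1,h_2,\ldots\in C_c^\infty(O)$ such that each element of $C^\infty_c(O)$ is a $C^1$-limit of functions $h_i$ supported in a common compact subset of $O$. For $q\in\ell^1$ put
\begin{equation}\label{eq:hq}
h^q=\sum_i q_i\,(1+\|h_i\|_{C^i})^{-1}h_i .
\end{equation}
The map $q\mapsto h^q$ is continuous into $C^\infty(M)$, and $h^q$ vanishes with all derivatives outside $O$. By \emph{generic small $q$} we mean $q$ in a residual subset of a small ball.

\begin{proposition}\label{prop:nd}
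(i) The set $\Hnd$ is open. If $H\in\Hnd$, then $\cP(H)$ consists of finitely many orbits. A nearby Hamiltonian has at most one critical orbit near each of them, and no others.

(ii) Let $H\in\cH$. For generic small $q$, every $p\in\cP(H+h^q)$ with $\Gamma_p\subset O$ is nondegenerate. In particular $\Hnd$ is dense.
\end{proposition}

We need two lemmas, both of which will be used again in \S\ref{sec:transv}. The first rests on the Sard--Smale theorem~\cite{Sm}: the critical values of a smooth Fredholm map between second countable Banach manifolds form a meagre set. It does not assume that the universal linearization is onto.

\begin{lemma}\label{lem:Sard}
Let $\cB$ be a second countable Banach manifold, $\cQ$ an open set in a separable Banach space, and $\sigma$ a smooth section of a Banach bundle over $\cB\times\cQ$. Assume that the partial derivative $d_1\sigma$ is Fredholm at every zero. Then for $q$ in a residual subset of $\cQ$ we have $\im d_2\sigma\subset\im d_1\sigma$ at every zero $(b,q)$.
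\end{lemma}

\begin{proof}
Let $\Sigma_k$ be the set of zeros where the inclusion fails and $\dim\ker d_1\sigma=k$. Trivialize the bundle near a point of $\Sigma_k$. At this point $\im d\sigma$ is closed, has finite codimension, and strictly contains $\im d_1\sigma$. Let $\Pi$ be a continuous projection onto it. Near the point, $\cZ=\{\Pi\sigma=0\}$ is then a manifold, and the projection $\cZ\to\cQ$ is Fredholm of index $\operatorname{ind}(\Pi d_1\sigma)<k$. At each point of $\Sigma_k\cap\cZ$ the kernel of its differential has dimension at least $k$, so this point is critical. Hence $\Sigma_k\cap\cZ$ has meagre image in $\cQ$. Countably many such sets cover $\bigcup_k\Sigma_k$.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $\Sigma$ be a properly embedded submanifold of an open set $O\subset M$, with a smooth positive measure. Let $v$ be a continuous section of $TM|_\Sigma$. If $\int_\Sigma dh(v)=0$ for all $h\in C_c^\infty(O)$, then $v$ is tangent to $\Sigma$.
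\end{lemma}

\begin{proof}
If $h'$ vanishes on $\Sigma$, then $\int_\Sigma\chi\,dh'(v)=\int_\Sigma d(\chi h')(v)=0$ for all $\chi\in C^\infty_c(O)$. Thus $dh'(v)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nd}]
The operator $D_p$ is a bounded perturbation of $J\nabla_\theta\oplus0$, and it is symmetric because $\cG$ is a gradient. So it is self-adjoint on $L^2$, with domain $H^1$ and compact resolvent.

(i) Critical loops lie in $W_0$, by the condition on $\beta$. By the Arzel\`a--Ascoli theorem, if $H_\nu\to H$ then any sequence $p_\nu\in\cP(H_\nu)$ subconverges to a point of $\cP(H)$. Since $\dim\ker D_p$ is upper semicontinuous, $\Hnd$ is open. On a slice transverse to a nondegenerate orbit, $D_p$ is injective with closed range. Hence $\cG$ has at most one zero in a small neighbourhood of $p$ in the slice, uniformly for nearby Hamiltonians. The remaining assertions follow by compactness.

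(ii) Apply Lemma~\ref{lem:Sard} to $(p,q)\mapsto\cG(p)-\gr F_{h^q}(p)$, on loops of class $H^1$. For generic small $q$ and every critical point $p$, all the $\gr F_{h_i}(p)$ lie in $\im D_p$. So each $\xi=(\eta,\ell)\in\ker D_p$ is orthogonal to $\gr F_h(p)$ for all $h\in C_c^\infty(O)$. If $\Gamma_p\subset O$, then~\eqref{eq:dF} and Lemma~\ref{lem:tangent} give $\widetilde\xi=b(\theta)\widetilde\cX$. The $\Lambda$-component of this equation is $\ell=b(\theta)X$, so $b$ is constant. Density follows on taking $O=W_0\times\Lambda$.
\end{proof}

From now on $H$ is nondegenerate. Let $\kappa>0$ be the least absolute value of a nonzero eigenvalue of the operators $D_p$.

Choose a connection on $T\hW\to S^1\times\hW\times\Lambda$ preserving $\omega$ and $J$, and use the Levi-Civita connection on $\Lambda$. Along a solution $U$, take unitary, respectively orthonormal, frames that are parallel in $s$. In these frames
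\begin{equation}\label{eq:D}
D_U=\p_s+A_0+S(s),\qquad D_U^*=-\p_s+A_0+S(s)^*,\qquad A_0=i\p_\theta\oplus0 .
\end{equation}
Here $S$ is \emph{of order zero}, meaning that
\[
S(\eta,\ell)=\Big(S_1\eta+S_2\ell,\ \int_{S^1}S_3\eta\,d\theta+S_4\ell\Big)
\]
with smooth matrix coefficients $S_j$. By the symmetries of the equation, $D_U\p_sU=D_U\cX=0$. We write $\|\cdot\|$ for the $L^2$-norm at a fixed $s$.

We use the interior regularity theory of Cauchy--Riemann equations~\cite[Appendix~B]{MS}. For $1<r<\infty$, a weak $L^r$ solution of $(\p_s+i\p_\theta)\eta=y$ is bounded locally in $W^{k+1,r}$ by the $L^r$-norm of $\eta$ and the $W^{k,r}$-norm of $y$ on a larger domain. For the nonlinear equation, $W^{1,r}$ solutions with $r>2$ are smooth, and a gradient bound implies bounds on all derivatives. The $\Lambda$-components of our equations are ordinary differential equations in $s$, so these facts extend to \eqref{eq:1}--\eqref{eq:2}, $D_U$ and $D_U^*$ by treating the two components alternately. We call them the \emph{elliptic estimates}.

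Fix $1<r<\infty$ and $0<\delta<\kappa$. Choose smooth functions $\chi_\pm(s)$ with $\chi_-^2+\chi_+^2=1$ and $\chi_\pm=1$ near $\pm\infty$. Along a trajectory $U$ put
\[
\cW=e^{-\delta|s|}W^{1,r}\oplus\R\chi_-\cX\oplus\R\chi_+\cX,\qquad
\cE=e^{-\delta|s|}L^r .
\]
These are the spaces of~\cite[\S5]{BO}, with $d=r\delta$. Let $K_U$ be the space of smooth solutions of $D_U^*\xi=0$ such that $\|\xi(s)\|$ is bounded and $\xi(s)\perp\cX(U(s))$ for all $s$.

\begin{theorem}\label{thm:Fredholm}
The operator $D_U:\cW\to\cE$ is Fredholm, and the annihilator of its image is $K_U$. Every $\xi\in K_U$ decays at both ends and satisfies $\xi(s)\perp\p_sU(s)$ for all $s$. If $U$ is constant, then $K_U=0$.
\end{theorem}

Together with Proposition~\ref{prop:nd}, this proves Theorem~A(a). It also shows that regularity does not depend on $r$ or $\delta$. We first establish exponential decay.

\begin{lemma}\label{lem:decay}
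Let $U$ be a solution such that $U(s)$ approaches the set $\cP(H)$ in $C^\infty$ as $|s|\to\infty$, and let $0<\delta<\kappa$. Let $\xi$ solve $D_U\xi=0$ or $D_U^*\xi=0$, with $\xi(s)\perp\cX(U(s))$ for all $s$. Then at each end either $\|\xi(s)\|=O(e^{-\delta|s|})$, or $\|\xi(s)\|\ge ce^{\delta|s|}$ eventually, with $c>0$. Moreover $U$ is a trajectory, and it converges with all derivatives at the rate $e^{-\delta|s|}$.
\end{lemma}

\begin{proof}
Split $A_0+S=A+B$ into symmetric and skew parts, so that $\dot\xi=\mp A\xi-B\xi$. Up to the choice of frame, $A_0+S(s)$ depends continuously on the point $U(s)$ and equals $D_p$ at a critical point $p$. Hence $\|B\|\to0$ as $|s|\to\infty$, and $\|A\xi\|\ge\delta'\|\xi\|$ for large $|s|$, where $\delta<\delta'<\kappa$. Since the frames are parallel and $\p_sU\to0$ with all derivatives, we also have $\|\dot A\|\to0$. So $Q=\|\xi\|^2$ satisfies
\[
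\ddot Q=4\|A\xi\|^2\pm4\langle A\xi,B\xi\rangle\mp2\langle\dot A\xi,\xi\rangle\ge4\delta^2Q
\]
for large $|s|$. Near $+\infty$ the function $e^{-2\delta s}(\dot Q+2\delta Q)$ is thus nondecreasing. If it becomes positive, then $Q$ grows at least like $e^{2\delta s}$. Otherwise $e^{2\delta s}Q$ is nonincreasing. The other end is symmetric. For the last assertion, take $\xi=\p_sU=-\cG(U)$ and use the elliptic estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fredholm}]
{\it Step 1. If $A=A_0+S$ is independent of $s$, self-adjoint and invertible, then $\p_s+A:W^{1,r}\to L^r$ is invertible.}

Let $P_\pm$ be the positive and negative spectral projections of $A$, and put $G(s)=\pm e^{-sA}P_\pm$ for $\pm s>0$. Convolution with $G$ inverts $\p_s+A$ on both sides on smooth compactly supported sections. For some $\epsilon>0$, the spectral theorem gives
\[
\|G(s)\|\le e^{-\epsilon|s|},\qquad\|AG(s)\|\le c|s|^{-1}e^{-\epsilon|s|}.
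\]
On the circle we have $\|\eta\|_{L^\infty}^2\le c\|\eta\|_{L^2}\|\eta\|_{H^1}$. So the norm of $G(s):L^2\to L^\infty$ is at most $c|s|^{-1/2}e^{-\epsilon|s|}$. By duality the same bound holds from $L^1$ to $L^2$, hence on $L^r(S^1)$ for every $r$. This bound is integrable in $s$, so convolution with $G$ is bounded on $L^r$ by Young's inequality. By the elliptic estimates it is bounded from $L^r$ to $W^{1,r}$.

\smallskip
\noindent{\it Step 2. $D_U$ is Fredholm.}

Discard the two lines in $\cW$ and conjugate by a smoothing of $e^{\delta|s|}$. We obtain an operator $D:W^{1,r}\to L^r$ of the form~\eqref{eq:D}. By Lemma~\ref{lem:decay} its coefficients converge at $\pm\infty$ to those of $D_\pm=\p_s+D_{p_\pm}\mp\delta$, and $D_\pm$ is invertible by Step~1. The operators $D\chi_\pm-\chi_\pm D_\pm$ and $\chi_\pm D-D_\pm\chi_\pm$ are of order zero, with coefficients tending to $0$ at both ends. By Rellich's theorem they are compact. Hence $\chi_-D_-^{-1}\chi_-+\chi_+D_+^{-1}\chi_+$ inverts $D$ modulo compact operators.

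\smallskip
\noindent{\it Step 3. The cokernel.}

Let $\xi\in\cE^*$ annihilate $\im D_U$. By the elliptic estimates, $\xi$ is a smooth solution of $D_U^*\xi=0$ with $\|\xi(s)\|=O(e^{\delta|s|})$. The products $\langle\xi,\cX\rangle$ and $\langle\xi,\p_sU\rangle$ are independent of $s$, because $\cX$ and $\p_sU$ solve the linearized equation. The first is zero, since $\xi$ annihilates $D_U(\chi_+\cX)=\dot\chi_+\cX$. Lemma~\ref{lem:decay}, with a rate between $\delta$ and $\kappa$, now shows that $\xi$ decays. So $\xi\in K_U$ and the second product is zero too. Conversely, elements of $K_U$ decay by the same lemma, and they annihilate $\im D_U$ by integration by parts. If $U$ is constant, then $\ddot Q\ge4\kappa^2Q$ on all of $\R$, and a bounded $Q$ must vanish.
\end{proof}

\section{Unique continuation in the \boldmath$S^1$-invariant case}\label{sec:unique}

We only need to continue solutions from a whole circle $\{s\}\times S^1$. For this the non-local term causes no difficulty.

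\begin{proposition}\label{prop:unique}
Let $U$ be a trajectory.

(i) An element of $K_U$ which vanishes for one value of $s$ is zero.

(ii) If $U$ is nonconstant and $s\ne s'$, then $\Gamma_{U(s)}\ne\Gamma_{U(s')}$.
\end{proposition}

This follows from a special case of the theorem of~\cite{AN}, whose proof we recall.

\begin{lemma}\label{lem:AN}
Let $A$ be a symmetric differential operator on $S^1$, and let $x$ be a smooth vector-valued function on $I\times S^1$, where $I$ is an interval. Assume $\|\p_sx+Ax\|\le c\|x\|$ on $I$. If $x(s)=0$ for one $s$, then $x\equiv0$.
\end{lemma}

\begin{proof}
On an interval where $x(s)\neq0$, put $y=\p_sx+Ax$, $Q=\|x\|^2$ and $\nu=\langle Ax,x\rangle/Q$. Since $Ax-\nu x$ is orthogonal to $x$,
\[
Q\dot\nu=2\langle y,Ax-\nu x\rangle-2\|Ax-\nu x\|^2\le\tfrac12c^2Q,\qquad
\tfrac{d}{ds}\log Q\ge-2c-2\nu .
\]
So $\nu$ stays bounded above in finite forward time, and $Q$ cannot reach $0$. For backward time, replace $A$ by $-A$.
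\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Part (i) follows from~\eqref{eq:D} and the lemma.

For (ii), we first show that two solutions which agree at $s_0$ agree near $s_0$, hence everywhere. Use $\theta$-dependent charts along the common loop and a chart of $\Lambda$, and subtract the equations. The difference $x$ satisfies a linear equation with principal part $\p_s+(\widehat J\p_\theta\oplus0)$ and a remainder of order zero. Here $\widehat J(s,\theta)$ is $J$ evaluated along the first solution. A smooth change of frame turns $\widehat J$ into $i$. Then $\|\p_sx+A_0x\|\le c\|x\|$, and the lemma applies.

Now if $U(s')=\tau\cdot U(s)$, we get $U(\cdot+s'-s)=\tau\cdot U$. So $\|\p_sU\|$ is periodic. It tends to $0$, hence vanishes.
\end{proof}

\begin{remark}
The lemma also implies the Aronszajn-type Theorem~C of~\cite{BO}. Suppose $|\Delta u|^2\le c\,(|u|^2+|\nabla u|^2+\int_{S^1}|u|^2)$. Take $x=(u,\p_su+i\p_\theta u,\p_su-i\p_\theta u)$ and $A=\mathrm{diag}(0,-i\p_\theta,i\p_\theta)$. Then $\p_sx+Ax=(\p_su,\Delta u,\Delta u)$. So $u\equiv0$ as soon as $u$ and $\p_su$ vanish on one circle.
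\end{remark}

\section{Transversality in the \boldmath$S^1$-invariant case}\label{sec:transv}

Fix $H\in\Hnd$ and $(J,g)\in\cJ$. Let $C\subset M$ be the union of the critical circles, and let $\pi(C)\subset\CP$ be the finite set over which they lie. Fix also a closed set $E\subset\CP$. It will be empty in the proof of Theorem~A, and is needed only in \S\ref{sec:adapted}. We use the perturbations~\eqref{eq:hq} for
\[
O=\big(W_0\times\pi^{-1}(\CP\setminus E)\big)\setminus C .
\]
For small $q$, the Hamiltonian $H+h^q$ has the same critical points as $H$ by Proposition~\ref{prop:nd}(i), and the same operators $D_p$.

\begin{theorem}\label{thm:transv}
For generic small $q$, every trajectory of $(H+h^q,J,g)$ whose projection $z=\pi\circ\lambda$ is not contained in $E$ is regular.
\end{theorem}

\begin{definition}
A time $s_0$ is \emph{simple} for a trajectory if
\[
\dot z(s_0)\ne0,\qquad z(s_0)\notin E\cup\pi(C),\qquad z^{-1}(z(s_0))=\{s_0\}.
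\]
\end{definition}

\begin{remark}[Structure of the proof]
The genericity of $q$ is used once, in Lemma~\ref{lem:persist}. The rest is a linear argument about a single trajectory. Proposition~\ref{prop:simple} finds a simple time, and a simple time forces $K_U=0$.
\end{remark}

We first check that trajectories stay where we can perturb.

\begin{lemma}\label{lem:max}
For any data in $\cH\times\cJ$ and any trajectory, $u$ takes values in $W_0$.
\end{lemma}

\begin{proof}
Otherwise $\rho=e^t\circ u$ attains a maximum $\rho_0\ge e^{t_0}$. Where $t\ge t_0$, equation~\eqref{eq:1} gives
\[
\p_s\rho=e^t\alpha(\p_\theta u)+\beta\rho,\qquad\p_\theta\rho=-e^t\alpha(\p_su),
\]
whence $\Delta\rho=|\p_su|^2$. Where $t<t_0$, these identities hold up to terms whose coefficients vanish to infinite order at $t=t_0$. So $\Delta\rho\ge-c(\rho_0-\rho)$ near any maximum point. By the strong maximum principle $\{\rho=\rho_0\}$ is open. It is also closed, which contradicts the fact that the asymptotes lie in $W_0$.
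\end{proof}

Choose a countable set $\Omega$ of $1$-forms on $\CP$ such that every form compactly supported in an open set $V$ is a $C^1$-limit of forms in $\Omega$ supported in $V$. Let $\cF$ be the countable family of functionals
\[
\Phi(U)=\int_{s_1}^{s_2}z^*\mu-\int_{s_3}^{s_4}z^*\mu,\qquad\mu\in\Omega,\quad s_1,\dots,s_4\in\mathbb Q .
\]
For a variation $\zeta=(\eta,\ell)$ of $U$ we write $w=d\pi(\ell)$. The derivative of the first integral in the direction $\zeta$ is
\begin{equation}\label{eq:Cartan}
\int_{s_1}^{s_2}d\mu(w,\dot z)\,ds+\mu(w(s_2))-\mu(w(s_1)).
\end{equation}
We now fix an exponent $r>2$.

\begin{lemma}[Coincidences persist]\label{lem:persist}
For generic small $q$, every trajectory $U$ of $H+h^q$ has the following property.
\begin{itemize}
\item[\rm(P)] There is $c>0$ such that, for each $h\in C_c^\infty(O)$, some $\zeta\in\cW$ satisfies
\[
D_U\zeta=\gr F_h(U),\qquad\|\zeta\|_\cW\le c\,\|\gr F_h(U)\|_\cE,
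\]
and $d\Phi(\zeta)=0$ for all $\Phi\in\cF$ with $\Phi(U)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cB$ be the Banach manifold of $W^{1,r}_{\rm loc}$ pairs $U=(u,\lambda)$ which near each end have the form $\exp_p\zeta$, with $p\in\cP(H)$ and $e^{\delta|s|}\zeta\in W^{1,r}$. Consider the smooth section
\[
\sigma(U,q)=\p_sU+\cG(U)-\gr F_{h^q}(U)
\]
of the bundle with fibre $\cE$. By Lemma~\ref{lem:decay} and the elliptic estimates, its zeros are exactly the trajectories of the Hamiltonians $H+h^q$. At a zero, $T_U\cB=\cW$ and $d_1\sigma=D_U$. The functionals in $\cF$ are smooth on $\cB$.

Apply Lemma~\ref{lem:Sard} to $(\sigma,\Phi_1,\dots,\Phi_k)$, for each of the countably many finite subsets of $\cF$. Let $q$ lie in all the resulting residual sets, let $U$ be a trajectory, and fix $i$. For any $\Phi_1,\dots,\Phi_k\in\cF$ vanishing at $U$, the affine space
\[
\{\zeta\in\cW:\ D_U\zeta=\gr F_{h_i}(U),\ \ d\Phi_1(\zeta)=\dots=d\Phi_k(\zeta)=0\}
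\]
is nonempty and finite dimensional. One of least dimension is contained in all the others. Hence $\gr F_{h_i}(U)\in D_U(\cW_0)$, where $\cW_0\subset\cW$ is the common kernel of all $d\Phi$ with $\Phi(U)=0$.

The space $D_U(\cW_0)$ is closed, since $\cW_0$ is closed and $D_U$ is Fredholm. The circles $\Gamma_{U(s)}$ meet a given compact subset of $O$ only for $s$ in a bounded interval. So $D_U(\cW_0)$ contains $\gr F_h(U)$ for all $h\in C_c^\infty(O)$, by approximation. The open mapping theorem gives the bound.
\end{proof}

\begin{proposition}[Simple times]\label{prop:simple}
Let $U$ be a nonconstant trajectory with property {\rm(P)}, such that $z$ is not contained in $E$. Then $U$ has a simple time.
\end{proposition}

\begin{proof}
We regard functions on $\CP$ also as functions on $\Lambda$ and $M$, and write $F_f(s)$ for $F_f(U(s))$. Let $n\in C^\infty(\CP)$ and $f\in C_c^\infty(O)$. Since $n$ is constant on each circle $\Gamma_p$, we have $F_{nf}=nF_f$, so
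\begin{equation}\label{eq:product}
\gr F_{nf}=F_f\cdot(0,\gr n)+n\,\gr F_f .
\end{equation}
Moreover, if $D_U\zeta=(y_1,y_2)$, the $\Lambda$-component of~\eqref{eq:D} gives
\begin{equation}\label{eq:R}
\frac d{ds}\,dn(w)=dn(y_2)+R\zeta ,
\end{equation}
where $R$ depends on $n$ and involves no derivatives of $\zeta$. By Rellich's theorem, $R:\cW\to L^r(I)$ is compact for every bounded interval $I$.

\smallskip
\noindent{\it Step 1. The curve $z$ is not constant.}

Suppose $z\equiv z_0\notin E$. Since $U$ is nonconstant, some circle $\Gamma_{U(s)}$ is not contained in $C$. By Lemma~\ref{lem:max} it meets an open set $O'$ with compact closure in $O$. The set $T$ of times at which $\Gamma_{U(s)}$ meets $O'$ is nonempty, open and bounded. The functions $F_f(s)$ with $f\in C_c^\infty(O')$ have compact support in $T$ and no common zero in $T$. They therefore form an infinite dimensional subspace of $L^r(T)$.

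Choose $n$ with $n(z_0)=0$ and $|\gr n|=1$ over $z_0$. For $h=nf$, formula~\eqref{eq:product} gives $\gr F_h(U)=F_f\cdot(0,\gr n)$. The variation $\zeta$ provided by (P) thus satisfies $\|\zeta\|_\cW\le c\|F_f\|_{L^r(T)}$, with $c$ independent of $f$. All the functionals in $\cF$ vanish at $U$, so $w$ is constant by~\eqref{eq:Cartan}. Now~\eqref{eq:R} reads $F_f=-R\zeta$. The unit ball of our infinite dimensional subspace is therefore precompact, a contradiction.

\smallskip
\noindent{\it Step 2. If there is no simple time, then $z$ retraces an arc.}

By Step~1, $z$ is not constant on any component of $z^{-1}(\CP\setminus E)$, since such a component would be closed as well as open. So $z$ embeds some compact interval $I$ in the complement of $E\cup\pi(C)$. Choose $y\in C^\infty(\CP)$ with $y(z(s))=s$ on $I$.

Write $\R\setminus I$ as a countable union of compact sets $I_j$, each of which is either contained in $\{\dot z=0\}$ or is an interval embedded by $z$. If no time is simple, the closed sets $\{s\in I:z(s)\in z(I_j)\}$ cover $I$. By Baire's theorem one of them contains an interval. The corresponding $I_j$ is not of the first kind, by Sard's theorem applied to $y\circ z$. After shrinking $I$, we obtain a smooth embedding
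\[
\phi:I\to\R\setminus I,\qquad z\circ\phi=z .
\]
Fix an interior point $s_0$ of $I$. Since $\dim\CP\ge2$, there is a function $n$ which vanishes on $z(I)$ and has $dn\neq0$ at $z(s_0)$.

\smallskip
\noindent{\it Step 3. Every $\zeta$ provided by {\rm(P)} satisfies, on a fixed interval around $s_0$,}
\begin{equation}\label{eq:match}
dn(w(s))=dn(w(\phi(s))).
\end{equation}

Choose rational $s_1,s_2\in I$ and $s_3,s_4\in\phi(I)$ with $s_1<s_0<s_2$ and $\phi^{-1}(s_3)<s_0<\phi^{-1}(s_4)$. If $V$ is a small neighbourhood of $z(s_0)$ and $\mu\in\Omega$ is supported in $V$, the corresponding functional $\Phi$ vanishes at $U$. By~\eqref{eq:Cartan} and a change of variables, the equation $d\Phi(\zeta)=0$ becomes
\[
\int_I d\mu\big(w(s)-w(\phi(s)),\dot z(s)\big)\,ds=0 .
\]
By approximation this holds for all $\mu$ compactly supported in $V$. Take $\mu=\chi n\,dy$ with $\chi\in C_c^\infty(V)$. Along $z(I)$ we have $d\mu(\cdot,\dot z)=\chi\,dn$, and~\eqref{eq:match} follows.

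\smallskip
\noindent{\it Step 4. We contradict~\eqref{eq:match}.}

The circles $\Gamma_{U(s_0)}$ and $\Gamma_{U(\phi(s_0))}$ are graphs over the same Hopf circle. They are different by Proposition~\ref{prop:unique}, and they lie in $O$ by Lemma~\ref{lem:max}. So there is $f\in C^\infty_c(O)$ with $F_f(s_0)>0$ whose support misses the second circle. Choose $\psi\in C^\infty(\CP)$ such that $d\psi(\dot z(s_0))\ne0$ and $dn(\gr\psi)\ne0$ over $z(s_0)$. For $j\ge1$ apply (P) to
\[
h=j^{-1}\sin(j\psi)\,f ,
\]
and call the result $\zeta_j$. By~\eqref{eq:product},
\[
\gr F_h(U)=\cos(j\psi(z))\,F_f\cdot(0,\gr\psi)+O(1/j).
\]
These sections are supported in a fixed bounded time interval, so the $\zeta_j$ are bounded in $\cW$. They also vanish on a fixed neighbourhood of the time $\phi(s_0)$. Differentiating~\eqref{eq:match} and using~\eqref{eq:R}, we get on a small interval $I'$ around $s_0$
\[
dn(\gr\psi)\,F_f\,\cos(j\psi(z))=\dot\phi\cdot(R\zeta_j)\circ\phi-R\zeta_j+O(1/j).
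\]
We may assume that $dn(\gr\psi)F_f$ and $\frac d{ds}\psi(z)$ have no zero on $I'$. The left side then tends weakly to $0$ in $L^r(I')$, while its norm stays bounded away from $0$. The right side has a strongly convergent subsequence, because $R$ is compact. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transv}]
Take $q$ as in Lemma~\ref{lem:persist}. Constant trajectories are regular by Theorem~\ref{thm:Fredholm}. So let $U$ be nonconstant, with $z$ not contained in $E$, and let $s_0$ be a simple time. The limits of $z$ lie in $\pi(C)$. Hence $z(s_0)$ has a neighbourhood $V$, disjoint from $E\cup\pi(C)$, such that $I=z^{-1}(V)$ is an interval which $z$ embeds properly in $V$. The map $(s,\theta)\mapsto\widetilde{U(s)}(\theta)$ embeds $I\times S^1$ properly in $W_0\times\pi^{-1}(V)\subset O$, and sends no other point there.

Let $\xi=(\eta,\ell)\in K_U$. By (P), $\xi$ annihilates $\gr F_h(U)$ for all $h\in C_c^\infty(O)$. By~\eqref{eq:dF} and Lemma~\ref{lem:tangent}, $\widetilde\xi$ is tangent to the embedded cylinder. At $s=s_0$ this means
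\[
\eta=a(\theta)\,\p_su-b(\theta)\,\p_\theta u,\qquad\ell=a(\theta)\dot\lambda+b(\theta)X .
\]
Since $\dot z(s_0)\ne0$, the vectors $\dot\lambda$ and $X$ are independent. So $a$ and $b$ are constant, and $\xi(s_0)=a\,\p_sU+b\,\cX$. But $\xi(s_0)$ is orthogonal to both $\p_sU$ and $\cX$ by Theorem~\ref{thm:Fredholm}. Thus $\xi(s_0)=0$, and $\xi=0$ by Proposition~\ref{prop:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~A(b) and (c)]
Theorem~\ref{thm:transv} with $E=\emptyset$, together with part (a), gives both density statements.

Fix a metric on $\hW$. Let $\cS_k\subset\Hnd\times\cJ$ be the set of triples having a non-regular trajectory with $\sup|du|\le k$ and energy $\int\|\p_sU\|^2ds\le k$. By Lemma~\ref{lem:decay}, every non-regular triple in $\Hnd\times\cJ$ lies in some $\cS_k$. So (b) follows once we show that $\cS_k$ is closed in $\Hnd\times\cJ$.

Consider a convergent sequence of triples in $\cS_k$, with such trajectories $U_\nu$ and with $0\ne\xi_\nu\in K_{U_\nu}$. After scaling and translation in $s$, we may assume $\max_s\|\xi_\nu(s)\|=\|\xi_\nu(0)\|=1$. By Lemma~\ref{lem:max} and the elliptic estimates, a subsequence of $(U_\nu,\xi_\nu)$ converges in $C^\infty_{\rm loc}$ to some $(U,\xi)$. The solution $U$ obeys the same two bounds, and all its derivatives are bounded. Since its energy is finite, $U(s)$ approaches the critical set as $|s|\to\infty$. So $U$ is a trajectory by Lemma~\ref{lem:decay}. The conditions defining $K_U$ pass to the limit, and $\|\xi(0)\|=1$. Hence the limit triple lies in $\cS_k$.

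For (c), consider trajectories for a sequence of triples converging in $\Hnd\times\cJ$. Their energies $\cA(p_-)-\cA(p_+)$ are bounded, by compactness of the critical sets. The derivatives $\dot\lambda$ are bounded by~\eqref{eq:2}. If $\sup|du|$ were unbounded, rescaling would give a nonconstant finite energy plane in a compact set, holomorphic for one fixed $J^\theta_\lambda$. By removal of singularities~\cite[Theorem~4.1.2]{MS} it would extend to a sphere of positive area, which is excluded. So a convergent sequence of non-regular triples lies in a single $\cS_k$, and its limit is not regular.
\end{proof}

\section{Transversality for adapted data}\label{sec:adapted}

The class $\cH\cJ'$ of~\cite[\S7]{BO} is not open in $\cH\times\cJ$, so density within it needs a separate check. A triple belongs to $\cH\cJ'$ if each critical point $(\gamma,\lambda)$ satisfies one of the following.
\begin{enumerate}
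\item[(1)] The velocity $\dot\gamma$ has no zero. Along $\gamma$, and for all parameters in $S^1\cdot\lambda$, the bracket $[JX_H,X_H]$ is not in the span of $X_H$ and $JX_H$.
\item[(2)] The loop $\gamma$ is a constant $x$. Near $\{x\}\times S^1\cdot\lambda$ we have $H=K+f$, where $K$ is a function on $\hW$ with an isolated critical point at $x$, and $f$ is a function on $\CP$. There $J$ is independent of $\theta$ and $\lambda$.
\end{enumerate}
(In~\cite{BO} the bracket condition is stated for all critical loops. It cannot hold at a constant loop, and we impose it on the others only. The corollary below covers both readings.)

Theorem~7.4 of~\cite{BO} asserts density of regular triples in $\cH\cJ'$ near those whose Hamiltonian is either ``generic'' or, for aspherical $W$, ``split''. In the first case no critical loop is constant. In the second, constant critical loops are nondegenerate $1$-periodic orbits of $K$. Both properties are open in $\cH\cJ'$, so the corollary below gives this density. The openness also asserted there is Theorem~A(c), in the aspherical setting in which~\cite{BO} defines $\cA$. Outside the setting of (c) we claim a dense $G_\delta$, not an open set.

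\begin{corollary}
Let $(H,J,g)\in\cH\cJ'$. Assume either that no critical loop is constant, or that $\omega$ vanishes on $\pi_2(\hW)$ and all constant critical loops are nondegenerate $1$-periodic orbits. Then there are Hamiltonians $H'$ arbitrarily close to $H$ such that $(H',J,g)$ is regular and belongs to $\cH\cJ'$.
\end{corollary}

\begin{proof}
Condition (1) is open, so the first case follows from Theorem~A(b).

In the second case, the critical points near a constant one $(x,\lambda)$ are the pairs $(x,\lambda')$ with $df(\lambda')=0$. So the constant and the nonconstant critical points form disjoint compact sets. A small perturbation therefore stays in $\cH\cJ'$ if, on a fixed neighbourhood of the constant critical circles, it is locally a function on $\CP$. We make four such perturbations.

First add a function on $\CP$ making the finitely many local functions $f$ Morse. The constant critical points become nondegenerate, since their Hessians are block diagonal. Next apply Proposition~\ref{prop:nd}(ii) away from their circles, to make $H$ nondegenerate. Third, near each constant critical circle add a cut-off of a small function on $\CP$. This moves the critical point of $f$ to any nearby position and leaves the other critical circles in place. We can thus arrange that a constant critical circle never lies over the same point of $\CP$ as another critical circle.

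Finally, let $E$ be a union of disjoint closed balls centred at the points below the constant circles, each containing only one point of $\pi(C)$. Apply Theorem~\ref{thm:transv}. The perturbation vanishes near the constant circles, and all trajectories with $z$ not contained in $E$ are regular. A trajectory with $z$ contained in $E$ has both asymptotes on the same constant orbit. By asphericity its energy is zero, so it is constant, hence regular.
\end{proof}

\begin{remark}
The same proof works without symmetry, for a closed parameter manifold $\Lambda$ of dimension at least $2$. One takes $M=S^1\times\hW\times\Lambda$, $\widetilde p(\theta)=(\theta,\gamma(\theta),\lambda)$, $z=\lambda$ and $\cX=0$. This gives the non-invariant Theorem~B of~\cite{BO} in those dimensions. The method does not cover $\dim\Lambda\le1$, where an arc has no normal direction. That case does not occur in Theorem~A.
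\end{remark}

\end{document}
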